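\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\edf}{\stackrel{\rm def}{=}}
\newcommand{\cs}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\head}[1]{\par\medskip\noindent\underline{\it #1}: }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}
\title{\bf SPIN-GRAVITY INTERACTION AND THE COSMOLOGICAL PARAMETERS IN ARBITRARY AP-STRUCTURES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The path equation of Parameterized Absolute Parallelism (PAP) geometry couples spin to torsion through a parameter $b$. Its effect on the cosmological parameters has been calculated for symmetric world models. Here it is studied for arbitrary tetrads, without field equations and to all orders in $b$. The luminosity and angular distances are shown to satisfy $D_L=(1+z)^2D_A\exp(-\frac b2\int C_\mu dx^\mu)$, where $C_\mu$ is the trace of the torsion. The other twenty components of the torsion drop out. The known factor $1-b$ in Hubble's parameter is shown to be forced by the global geometry of space, up to a sharp error fixed by the growth of volume. In an FRW-metric with homogeneous isotropic radiation, the tetrad enters the red-shift and the spectrum through a single constant. For bounded torsion this constant vanishes when $k=0,+1$. The microwave background then becomes a grey body, and a published limit on its emissivity gives $|b|<5\times10^{-6}$ for photons, against the proposed value of about $7\times10^{-3}$. A similar bound is obtained for $k=-1$.
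\end{abstract}

\section{INTRODUCTION}

Cosmological parameters are inferred from the energies, directions and numbers of the particles that reach us. Their values therefore depend on the law of motion assumed for these carriers. In General Relativity (GR) light follows null geodesics. Etherington [1] showed in 1933 that the luminosity distance $D_L$, the angular distance $D_A$ and the red-shift $z$ then obey
\begin{equation}\label{eth}
D_L=(1+z)^2D_A
\end{equation}
in every space-time (cf. [2]). Geometries with torsion offer other paths, for which the link between observation and geometry has to be derived again.

\subsection{Spin-Dependent Cosmological Parameters}
Wanas [3] proposed that a particle of spin $j$ follows a path of the parameterized version (PAP) of Absolute Parallelism (AP) geometry. The torsion term of this path has the coefficient
\begin{equation}\label{b}
b=j\alpha\gamma_0 ,
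\end{equation}
where $\alpha$ is the fine structure constant and $\gamma_0$ is of order unity. In [4], Table 3, he gave the resulting cosmological parameters (see also [5], and [6] for the red-shift). In particular, Hubble's parameter $H$ is replaced by $(1-b)H$. He suggested testing this by comparing carriers of different spins.

These results concern homogeneous and isotropic models. The tetrads having this symmetry were constructed by Robertson [7] and completely classified by Hohmann [8]. A metric, however, leaves six functions of the tetrad free, and the paths depend on them. So one may ask whether another tetrad would change the predictions, or hide the interaction altogether.

\subsection{Distances in Spaces with Torsion}
Santana et al. [9] and Bolejko et al. [10] wrote corrections to (\ref{eth}) in spaces with torsion as integrals containing the deviation vectors of two beams. Both showed that the correction vanishes for totally skew torsion. Their rays come from an eikonal and are metric geodesics, so in general they are not the paths of [3]. Agashe [11] obtained a differential equation for $D_A$ and noted its dependence on the choice of paths. More recent works [12], [13] start from an action for the electromagnetic field. I know of no closed relation between the two distances for the autoparallels of a connection with general torsion.

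On the observational side, Ellis et al. [14] showed that a failure of reciprocity makes the cosmic microwave background radiation (CMBR) grey, and they bounded the grey factor. They left this factor as a free function. Izaurieta et al. [15] used the CMBR to test energy exchange with isotropic torsion, but did not pursue the case in which the geometry rescales the momenta of photons.

The present work has three aims:

(1) To find the exact replacement of (\ref{eth}) in every AP-structure.

(2) To determine how far Hubble's parameter can depend on the tetrad.

(3) To measure $b$ with one type of carrier, without choosing a tetrad.

\noindent Section 2 gives the geometry and the physical assumptions. Sections 3 and 4 treat the first two aims, and Section 5 treats the third. The results and their limits are discussed in Section 6.

\section{THE PAP-GEOMETRY AND ITS NULL PATHS}

\subsection{Notation}
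An AP-structure is a smooth real tetrad $\lambda_i{}^\mu$ $(i=0,1,2,3)$, with inverse $\lambda^i{}_\mu$. Its metric is $g_{\mu\nu}=\eta_{ij}\lambda^i{}_\mu\lambda^j{}_\nu$, of signature $(+,-,-,-)$, and $\lambda_0$ points to the future. The connection, torsion, contortion and basic vector are, as in [4],
\begin{equation}
\begin{gathered}
\Gamma^\alpha{}_{\mu\nu}\edf\lambda_i{}^\alpha\lambda^i{}_{\mu,\nu},\qquad
\Lambda^\alpha{}_{\mu\nu}\edf\Gamma^\alpha{}_{\mu\nu}-\Gamma^\alpha{}_{\nu\mu},\\
\gamma^\alpha{}_{\mu\nu}\edf\Gamma^\alpha{}_{\mu\nu}-\cs{\alpha}{\mu\nu},\qquad
C_\mu\edf\Lambda^\alpha{}_{\mu\alpha}=\gamma^\alpha{}_{\mu\alpha}.
\end{gathered}
\end{equation}
Metricity gives $\gamma_{\alpha\mu\nu}=-\gamma_{\mu\alpha\nu}$. A semicolon denotes the Christoffel derivative, and $A^\mu{}_{|\nu}=A^\mu{}_{;\nu}+\gamma^\mu{}_{\alpha\nu}A^\alpha$. We write $C(A)=C_\mu A^\mu$.

Since $\Lambda_{\alpha\beta\mu}Z^\alpha Z^\beta=\gamma_{\mu\alpha\beta}Z^\alpha Z^\beta$, the PAP-path equation, (40) of [4], reads
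\begin{equation}\label{path}
\frac{dZ^\mu}{d\tau}+\cs{\mu}{\alpha\beta}Z^\alpha Z^\beta=-b\,\gamma^\mu{}_{\alpha\beta}Z^\alpha Z^\beta,
\qquad Z^\mu=\frac{dx^\mu}{d\tau}.
\end{equation}
It conserves $Q\edf g_{\mu\nu}Z^\mu Z^\nu$. The following assumptions are made throughout.

(A1) Carriers follow null solutions of (\ref{path}), with constant $b$.

(A2) $Z$ is their momentum, so an observer $u$ measures the energy $E=u_\mu Z^\mu$.

(A3) Carriers are neither created nor absorbed on the way.

\noindent Assumption (A2) is the reading of (\ref{path}) which reproduces the value $(1-b)H$ of [4]. We write $Z=E(u+n)$, where $n$ is a unit vector of the rest space $u^\perp$. The positive scalar product of $u^\perp$ is denoted by $\langle\ ,\ \rangle$. For a ray from an emission event $e$ to an observation event $o$, define
\begin{equation}\label{eps}
1+z\edf\frac{E_e}{E_o},\qquad
\varepsilon\edf\exp\Big(b\int_e^oC_\mu\,dx^\mu\Big).
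\end{equation}

\subsection{The Phase Volume}
The future null vectors form a 7-dimensional phase space. It carries the usual observer-independent volume form
\[
\Pi=\vol\wedge\,E\,dE\,d\Omega ,
\]
where $\vol$ is the space-time volume form and $d\Omega$ is the element of solid angle. Let $X$ be the vector field which generates the flow of (\ref{path}).

\head{Lemma} {\it $\mathcal L_X\Pi=-b\,C(Z)\,\Pi$. Hence the flow from $e$ to $o$ multiplies phase volume by $\varepsilon^{-1}$.}

\head{Proof} On the whole tangent bundle, the divergence of $X$ with respect to $|g|\,d^4x\,d^4Z$ is
\[
Z^\alpha\partial_\alpha\ln|g|-2\cs{\mu}{\mu\alpha}Z^\alpha
-b\,(\gamma^\mu{}_{\mu\alpha}+\gamma^\mu{}_{\alpha\mu})Z^\alpha .
\]
The first two terms cancel and $\gamma^\mu{}_{\mu\alpha}=0$, which leaves $-bC(Z)$. In an orthonormal frame, $|g|\,d^4x\,d^4Z$ equals $\frac12dQ\wedge\vol\wedge\,d^3Z/Z^0$ up to orientation. The factor following $dQ$ restricts to $\Pi$ on $Q=0$. Since $\mathcal L_XdQ=0$, the result follows.\qed

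Let $f$ be the distribution function of the carriers. Assumption (A3) says that the flux form $f\,\iota_X\Pi$ is closed. By the Lemma this is the transport equation
\begin{equation}\label{transport}
Xf=b\,C(Z)\,f .
\end{equation}

\section{THE DISTANCE RELATION IN ANY AP-STRUCTURE}

The usual proof of (\ref{eth}) uses a conserved skew product of deviation vectors. This product is not conserved by (\ref{path}). It is known in GR that Liouville's theorem gives another route (cf. [16]), and this route needs only the phase volume.

Fix a ray, and arbitrary four-velocities $u_e$, $u_o$ at its ends. Vary the direction of arrival at $o$ at unit angular rate, in two perpendicular ways. Let $J_1,J_2$ be the resulting deviation vectors at $e$. The angular distance is given by the transverse area which they span in the rest space of the source,
\begin{equation}
D_A^2\edf|\vol(u_e,n_e,J_1,J_2)| .
\end{equation}
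The luminosity distance is defined by $F=L/4\pi D_L^2$. Here $L$ is the luminosity of an isotropic point source, and $F$ is the flux received in the image considered. We assume $D_A\neq0$, which excludes caustics and holds for all sufficiently short rays.

\head{Theorem 1} {\it In every AP-structure, for every $b$ and all velocities of source and observer,}
\begin{equation}\label{ddr}
D_L=(1+z)^2D_A\,\exp\Big(-\frac b2\int_e^oC_\mu\,dx^\mu\Big).
\end{equation}
{\it Relation (\ref{eth}) holds for all rays if and only if $bC_\mu\equiv0$.}

\head{Proof} Scaling $Z$ changes neither the ray nor $z$, so we may take the source to be monochromatic. At the phase point $(e,Z_e)$ consider the following seven vectors:

(i) the generator $X$ and the scaling vector $S=E\,\partial/\partial E$;

(ii) $V_1,V_2$, which turn the direction of emission at unit angular rate in two perpendicular ways, at fixed event and energy;

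(iii) $V_0$, which advances the emission along the world line of the source at unit rate of proper time, at fixed energy;

(iv) $W_1,W_2$, which the flow carries into the two angular variations at $o$.

\noindent The vectors $S,V_1,V_2$ span the tangent space of the fibre, and $E\,dE\,d\Omega$ has the absolute value $E_e^2$ on them. The space-time projections of $X,V_0,W_1,W_2$ are $Z_e,u_e,J_1,J_2$. So the seven vectors span the phase volume
\begin{equation}\label{ve}
E_e^2\,|\vol(Z_e,u_e,J_1,J_2)|=E_e^3D_A^2 .
\end{equation}

Now carry them to $o$ by the flow, through the parameter interval $\tau$. The vector $X$ goes into $X$. Scaling the initial $Z$ only reparameterizes a solution of (\ref{path}), so $S$ goes into $S+\tau X$. The term $\tau X$ does not affect the volume. At $o$ the fibre directions are spanned by $S$ and the images of $W_1,W_2$. Let $I_0,I_1,I_2$ be the space-time projections of the images of $V_0,V_1,V_2$. The phase volume at $o$ is then
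\[
E_o^3\,\Delta,\qquad \Delta\edf|\vol(u_o+n_o,I_0,I_1,I_2)| .
\]
Comparing with (\ref{ve}) and using the Lemma, we get
\begin{equation}\label{delta}
\Delta=\varepsilon^{-1}(1+z)^3D_A^2 .
\end{equation}

It remains to count particles. The source emits $L/4\pi E_e$ of them per unit proper time and solid angle. At $o$ these cross the three-dimensional cell spanned by $I_0,I_1,I_2$. Their current there is $(F/E_o)(u_o+n_o)$. By (A3), $(F/E_o)\Delta=L/4\pi E_e$, that is, $D_L^2=(1+z)\Delta$. Together with (\ref{delta}) this gives (\ref{ddr}).

Finally, suppose (\ref{eth}) holds for all short rays. Differentiating the integral in (\ref{ddr}) gives $bC(Z)=0$ for all null $Z$. Null vectors span the tangent space, so $bC_\mu=0$. The converse is clear.\qed

The trace-free part of the torsion can bend the rays and change each of $z$, $D_A$ and $D_L$. Theorem 1 shows that it drops out of the relation between them.

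\head{Other connections} The proof did not use the existence of a parallel tetrad. So it applies to every metric connection, with $bC_\mu$ replaced by the trace of its torsion.

More generally, let the R.H.S. of (\ref{path}) be $-N^\mu{}_{\alpha\beta}Z^\alpha Z^\beta$, where $N$ is any tensor symmetric in its lower indices. Null vectors stay null exactly when the cubic form $N_{\mu\alpha\beta}Z^\mu Z^\alpha Z^\beta$ vanishes on the light cone. It is then divisible by $Q$, and so equals $\frac12(p_\alpha Z^\alpha)Q$ for some covector $p$. On the cone we now have $\mathcal L_XdQ=-(p_\alpha Z^\alpha)\,dQ$, while the divergence in the Lemma is $-2N^\mu{}_{\mu\alpha}Z^\alpha$. Thus Theorem 1 holds, with
\begin{equation}
bC_\alpha\ \longrightarrow\ 2N^\mu{}_{\mu\alpha}-p_\alpha ,
\end{equation}
for every affine connection whose autoparallels preserve the light cones.

\head{Corollary 1} {\it Let space-time be a product $I\times\Sigma$ whose slices are compact, space-like and without boundary. If their volumes are unbounded and $b\ne0$, then no tetrad satisfies (\ref{eth}) for all rays.}

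\head{Proof} Otherwise $C_\mu=0$. The AP-condition $\lambda_0{}^\mu{}_{|\nu}=0$ gives $\lambda_0{}^\mu{}_{;\mu}=-C(\lambda_0)=0$. So $\lambda_0$ has the same flux through all slices. Its product with the future unit normal is at least 1, and hence this flux bounds every volume.\qed

\section{HUBBLE'S PARAMETER IN ANY AP-STRUCTURE}

Let $u$ be a field of observers. A carrier covers the distance $E\,d\tau$ in their rest space, so the red-shift per unit distance is
\begin{equation}
\HH_b(n)\edf-\frac1{E^2}\frac{dE}{d\tau}.
\end{equation}
From (\ref{path}), $dE/d\tau=[(1-b)u_{\mu;\nu}+b\,u_{\mu|\nu}]Z^\mu Z^\nu$. Put $P^\mu{}_\nu\edf u^\mu{}_{|\nu}$, a linear map with values in $u^\perp$. Then
\begin{equation}\label{rate}
\HH_b(n)=(1-b)\HH_0(n)+b\,\langle n,Pn\rangle+b\,\langle n,Pu\rangle ,
\end{equation}
where $\HH_0$ is the rate for null geodesics. The first term is the value given in [4]. The other two contain all the dependence on the tetrad.

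To control them, consider the four scalars $U^i\edf\lambda^i{}_\mu u^\mu$. They satisfy $\eta_{ij}U^iU^j=1$ and $U^0>0$. So they define a map $U$ into hyperbolic space $\mathbb H^3$, of curvature $-1$. This is the analogue of the Gauss map of a space-like hypersurface in Minkowski space. The AP-condition gives $P^\mu{}_\nu=\lambda_i{}^\mu U^i{}_{,\nu}$, and therefore
\begin{equation}\label{gauss}
|Pv|=|dU(v)|_{\mathbb H^3}\qquad\mbox{for every vector } v .
\end{equation}

\subsection{Space-Times Without Symmetry}
Let $\Sigma$ be a connected space-like hypersurface without boundary, complete in its induced metric, and let $u$ be normal to it. Let $B_r$ be the ball of radius $r$ about a fixed point of $\Sigma$. The growth rate of its volume is
\[
h\edf\liminf_{r\to\infty}\ r^{-1}\ln{\rm Vol}(B_r).
\]
Let $K(r)$ be the largest value of $|Pn|$ over unit vectors tangent to $\Sigma$ at points of $B_r$. We call the tetrad {\it tame} on $\Sigma$ if $r^{-1}\ln(1+K(r))\to0$. Every tetrad is tame on a compact $\Sigma$. It is also sufficient that the extrinsic curvature and the torsion be bounded in the rest frames of $u$.

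\head{Theorem 2} {\it For every tetrad which is tame on $\Sigma$,}
\begin{equation}\label{inf}
\inf|\langle n,Pn\rangle|\le\frac h2 ,
\end{equation}
{\it the infimum being taken over all unit vectors tangent to $\Sigma$. Consequently, suppose that $|\HH_b-H_b|\le\delta$ and $|\HH_0-H|\le\delta_0$ for all points and directions of $\Sigma$, where $H_b$ and $H$ are constants. Then}
\begin{equation}\label{stable}
|H_b-(1-b)H|\le\tfrac12|b|\,h+\delta+|1-b|\,\delta_0 .
\end{equation}

\head{Proof} Let $c$ be the infimum, and suppose $c>0$. By (\ref{gauss}), $|dU(v)|\ge c|v|$ for all $v$ tangent to $\Sigma$. So $U:\Sigma\to\mathbb H^3$ is a local diffeomorphism. The metric which it pulls back is at least $c^2$ times that of $\Sigma$, and is therefore complete.

A local isometry from a complete connected Riemannian manifold to a connected one of the same dimension is a covering ([17], Chapter IV). Since $\mathbb H^3$ is simply connected, $U$ is a diffeomorphism. Its inverse multiplies lengths by at most $1/c$. Hence $U(B_r)$ contains a hyperbolic ball of radius $cr$. Comparison of volumes gives
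\[
\pi(\sinh2cr-2cr)\le K(r)^3\,{\rm Vol}(B_r).
\]
Take logarithms, divide by $r$ and pass to the lower limit. This gives $2c\le h$.

For (\ref{stable}), average (\ref{rate}) over $n$ and $-n$, which removes its last term. Then choose points and directions approaching the infimum.\qed

Thus, when $h=0$, no tame tetrad can give a uniform Hubble law with a coefficient other than $(1-b)H$.

\subsection{The FRW-Metric with an Arbitrary Tetrad}
Now take the Friedmann-Robertson-Walker (FRW) metric $ds^2=dt^2-R^2(t)\,d\ell^2$. Here $d\ell^2$ is a complete metric of constant curvature $k=+1,0,-1$ on a connected space. Let $u=\partial_t$, so that $\HH_0=H=\dot R/R$. We impose the cosmological principle on the metric and on the radiation, as is familiar from [18], but not on the tetrad.

\head{Theorem 3} {\it Take any tetrad of the FRW-metric, and let $b\neq0$. Suppose that (\ref{transport}) has a positive $C^1$ solution $f(t,E)$ of finite number density. Then there is a constant $s$ such that, at all points and in all directions,}
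\begin{equation}\label{rigid}
\HH_b=H_b\edf(1-b)H+\frac{bs}{R},\qquad
C_\mu dx^\mu=-3\Big(H-\frac sR\Big)dt .
\end{equation}
{\it If the tetrad is tame on one slice, then $s=0$ for $k=0,+1$, and $|s|\le1$ for $k=-1$.}

\head{Proof} Equation (\ref{transport}) reads
\begin{equation}\label{tr2}
\partial_tf=\HH_b(n)\,E\,\partial_Ef+b\,C(u+n)\,f .
\end{equation}
At fixed $t$, the functions $E\partial_Ef$ and $f$ of $E$ are linearly independent. Otherwise $f$ would be a multiple of a power of $E$, and $\int_0^\infty fE^2dE$ would diverge. So the two coefficients in (\ref{tr2}) are determined by $f$, and depend on $t$ only. In particular $C(n)=0$ for all $n$.

By (\ref{rate}), $\langle n,Pn\rangle+\langle n,Pu\rangle$ is now a function $m(t)$. Its part odd in $n$ gives $Pu=0$. By (\ref{gauss}), the map $U$ is therefore independent of $t$.

The even part shows that the restriction of $P$ to $u^\perp$ is $m\,{\rm Id}+W$, with $W$ skew. Hence $|Pn|^2=m^2+|Wn|^2$. A skew map in three dimensions has a kernel, so $\min_n|Pn|=|m|$. Write $n=\hat n/R$, where $\hat n$ is a unit vector of $d\ell^2$. At a fixed comoving point, (\ref{gauss}) gives
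\[
R\,|m|=\min_{\hat n}|dU(\hat n)| .
\]
The R.H.S. does not depend on $t$. By continuity $Rm$ is a constant $s$, which proves the first formula of (\ref{rigid}).

The trace of $P$ is $3m$. It is also $u^\mu{}_{;\mu}+C(u)=3H+C(u)$. This proves the second formula.

Finally, $h=0$ for $k=0,+1$, and $h\le2/R$ for $k=-1$. So (\ref{inf}) gives the bounds on $s$.\qed

\subsection{Examples}
\head{Robertson's structures} These are homogeneous and isotropic, so they satisfy the hypotheses of Theorem 3. The first, (48) of [4], has $\lambda_0=u$. Then $U$ is constant and $s=0$. For $k=-1$ this structure is complex. The imaginary part of its torsion is totally skew, however, and drops out of (\ref{path}) and of $C_\mu$. So (\ref{rigid}) holds with $s=0$ in this case too.

The second structure, (49) of [4], has the following real form for $k=-1$. Represent comoving space as the hyperboloid $\eta_{ij}Y^iY^j=1$, $Y^0>0$, and put
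\[
\lambda^i{}_\mu dx^\mu=Y^i\,dt\pm R\,dY^i .
\]
Then $U=Y$ and $Pn=\pm n/R$, so $s=\pm1$. This shows that (\ref{inf}) and the bound $|s|\le1$ are sharp. It also shows that the value $(1-b)H$ needs the correction $\pm b/R$ in this structure.

\head{A tetrad which is not tame} Let $\Sigma$ be Euclidean, and let $U(x)$ be the image of $cx$ under the exponential map of $\mathbb H^3$, with $c>0$. A tetrad along $\Sigma$ is fixed by choosing isometries $T_x\Sigma\to T_{U(x)}\mathbb H^3$. Radial parallel transport gives a symmetric $P$ on $T_x\Sigma$, with radial eigenvalue $c$ and double transverse eigenvalue $r^{-1}\sinh cr$. Now rotate about the radial direction through the angle $\psi$ given by $\cos\psi=cr/\sinh cr$. This rotation is smooth at the origin, because $\psi/r$ is a smooth function of $r^2$. The new tetrad has $\langle n,Pn\rangle=c$ everywhere, although $h=0$. So Theorem 2 needs a condition on growth.

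\section{COSMOLOGICAL APPLICATIONS}
In this section the hypotheses of Theorem 3 are assumed. Put $\chi\edf\int_{t_e}^{t_o}dt/R$. Integration of (\ref{rigid}) gives
\begin{equation}\label{zeps}
1+z=\Big(\frac{R_o}{R_e}\Big)^{1-b}e^{bs\chi},\qquad
\varepsilon=\Big(\frac{R_o}{R_e}\Big)^{-3b}e^{3bs\chi}.
\end{equation}

\subsection{Removing the Interaction from the Data}
It was asked in [4] how cosmological information can be freed from the interaction. Equations (\ref{zeps}) imply $\varepsilon=[(1+z)R_e/R_o]^3$. Substituting in (\ref{ddr}), we get
\begin{equation}\label{free}
\frac{R_o}{R_e}=\left[\frac{D_L^2}{(1+z)D_A^2}\right]^{1/3}.
\end{equation}
This formula is exact, and contains neither $b$ nor the tetrad. So the true expansion can be recovered from observations of one type of carrier.

\subsection{The Deceleration Parameters}
The individual distances, unlike their ratio, depend on the bending of the rays. In this subsection only, we therefore use Robertson's structures. By isotropy the R.H.S. of (\ref{path}) lies in the plane of $u$ and $n$. It is also orthogonal to $Z$, and so it is parallel to $Z$. The rays are thus reparameterized null geodesics. Hence $D_A=R_e\sin\chi$, $R_e\chi$ or $R_e\sinh\chi$, for $k=+1,0,-1$ respectively.

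Let $q=-R\ddot R/\dot R^2$ and $w=H_b/H$ at $t_o$, and suppose $H,w>0$. There are three natural definitions of the observed deceleration:
\begin{equation}
\begin{gathered}
q_z\edf-1-\dot H_b/H_b^2,\\
H_bD_L=z+\tfrac12(1-q_L)z^2+O(z^3),\\
H_bD_A=z-\tfrac12(3+q_A)z^2+O(z^3).
\end{gathered}
\end{equation}
In GR all three equal $q$. Here (\ref{rigid}) gives $\dot H_b=-H^2[w+(1-b)q]$, which fixes $q_z$. With $T=t_o-t_e$ we have
\[
z=H_bT+(1+\tfrac12q_z)H_b^2T^2+O(T^3),\qquad D_A=T-\tfrac12HT^2+O(T^3).
\]
Elimination of $T$ gives $H_bD_A=z-(1+\frac12q_z+\frac1{2w})z^2+O(z^3)$. Also (\ref{free}) gives $D_L/D_A=1+(\frac12+\frac3{2w})z+O(z^2)$. The resulting parameters are listed in Table 1.

\begin{center}
Table 1: Parameters Measured by a Carrier with Coupling $b$\\[3mm]
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{|l|c|c|}\hline
Parameter & General value & Value for $s=0$\\ \hline
Hubble, $H_b=wH$ & $(1-b)H+bs/R$ & $(1-b)H$\\ \hline
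Red-shift history, $q_z$ & $\dfrac{w+(1-b)q}{w^2}-1$ & $\dfrac{q+b}{1-b}$\\ \hline
Standard candles, $q_L$ & $q_z-\dfrac{2(1-w)}{w}$ & $\dfrac{q-b}{1-b}$\\ \hline
Standard rulers, $q_A$ & $q_z+\dfrac{1-w}{w}$ & $\dfrac{q+2b}{1-b}$\\ \hline
\end{tabular}
\end{center}

The last three rows replace the single entry $(q-b/H)/(1-b)$ of [4], which as printed is not dimensionally homogeneous. They also give the true Hubble parameter as $H=H_b[1+\frac13(q_A-q_L)]$.

\subsection{The Spectrum of the CMBR}
The solution of (\ref{tr2}) is $f(t_o,E)=\varepsilon f(t_e,(1+z)E)$. So a black body at temperature $\Theta_e$ becomes
\begin{equation}\label{grey}
f(t_o,E)=\frac{\varepsilon}{e^{E/\Theta_o}-1},\qquad\Theta_o=\frac{\Theta_e}{1+z}.
\end{equation}
This is the grey body of [14], with its emissivity now calculated. By (\ref{rigid}), $\varepsilon$ stays equal to 1 if and only if $\dot R=s$. This proves the following statement.

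\head{Corollary 2} {\it Let $b\neq0$. If $\ddot R\not\equiv0$, no tetrad of the FRW-metric, tame or not, keeps a homogeneous isotropic black body black at all times.}
\medskip

To bound $b$, eliminate $R_o/R_e$ from (\ref{zeps}). This gives
\[
\ln\varepsilon=-b\,[\,3\ln(1+z)-3s\chi-\ln\varepsilon\,].
\]
Put $\bar\chi=0$ for $k=0,+1$, and $\bar\chi=\chi$ for $k=-1$. The bounds on $s$ in Theorem 3 then yield

\head{Corollary 3} {\it If the tetrad is tame on one slice and $|\ln\varepsilon|\le\delta$, then}
\begin{equation}\label{bound}
|b|\le\frac{\delta}{3[\ln(1+z)-\bar\chi\,]-\delta},
\end{equation}
{\it provided that the denominator is positive.}
\medskip

Ellis et al. [14] take the spectrum to be black at last scattering, and infer $|\varepsilon-1|<10^{-4}$ from the COBE-FIRAS data. With the same assumption, and with $1+z\ge1000$, (\ref{bound}) and (\ref{b}) give for photons
\begin{equation}\label{num1}
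|b|<5\times10^{-6},\qquad|\gamma_0|<7\times10^{-4}\qquad(k=0,+1).
\end{equation}
No property of the function $R(t)$ has been used. The same numbers hold for Robertson's first structure with $k=-1$, since it has $s=0$. This is the structure of the pure geometric Big Bang model reviewed in [4].

For a general tame tetrad with $k=-1$, a bound on $\chi$ is needed. Suppose that the model expands and that $\dot R^2\ge1+R_o/9R$. This holds, for example, for Friedmann's equation with non-negative densities and matter parameter at least $0.1$. Then
\[
\chi\le\int_0^1\frac{dx}{\sqrt{x^2+x/9}}=2\ln(3+\sqrt{10})<3.64 ,
\]
and so
\begin{equation}\label{num2}
|b|<1.1\times10^{-5},\qquad|\gamma_0|<1.5\times10^{-3}\qquad(k=-1).
\end{equation}
The more conservative FIRAS limit $|\varepsilon-1|<4.1\times10^{-4}$, at 95\% confidence [19], weakens (\ref{num1}) and (\ref{num2}) by a factor of about 4.1.

For comparison, the photon column of Table 3 in [4] has $b=\alpha$ and $s=0$. At $1+z=1100$ it would give $\varepsilon=1100^{-3\alpha/(1-\alpha)}\approx0.86$, a deficit of 14\% at every frequency.

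\section{DISCUSSION AND CONCLUDING REMARKS}
Table 2 compares the present results with earlier ones.

\begin{center}
Table 2: Comparison with Earlier Treatments\\[3mm]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{3cm}|p{4.4cm}|p{4.8cm}|}\hline
Criterion & Earlier work & Present work\\ \hline
Distance relation & Integrals over deviation vectors, for eikonal rays [9], [10] & Closed form (\ref{ddr}), for autoparallels\\ \hline
Torsion preserving (\ref{eth}) & Totally skew is sufficient [9], [10] & Trace-free is necessary and sufficient, for autoparallels\\ \hline
Hubble's parameter & $(1-b)H$ in a symmetric model [4] & $(1-b)H+bs/R$, with no symmetry of the tetrad\\ \hline
CMBR emissivity & A free function [14] & $\exp(b\int C_\mu dx^\mu)$\\ \hline
Carriers needed & Two [4], [5] & One\\ \hline
Photon coupling & $b\approx7\times10^{-3}$ proposed [4] & Bounds (\ref{num1}), (\ref{num2})\\ \hline
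\end{tabular}
\end{center}

(1) The factor $1-b$ of [4] is much more general than its original derivation. For the same reason, its consequences cannot be avoided by passing to another tame tetrad. Under the stated assumptions, a coefficient $\gamma_0$ of order unity is excluded for cosmological photons, by about three orders of magnitude.

(2) It has been suggested that $\gamma_0$ depends on the system studied [20]. The bounds above concern photons travelling from last scattering. They extend to neutrinos, gravitons or laboratory neutrons only if $\gamma_0$ is universal.

(3) The tools used are classical. The change of phase volume in the Lemma has a Riemannian counterpart in Wojtkowski's work on Weyl connections and thermostats [21]. The proof of Theorem 2 uses a standard comparison of volume growth (cf. [22]). For symmetric tetrads, the values $s=0,\pm1$ can be read from [7], [8]. What is added here is the relation (\ref{ddr}) with its converse, and the removal of symmetry assumptions on the tetrad.

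(4) All the results rest on (A1)--(A3). A minimally coupled Maxwell field follows metric geodesics [9], [15], and so corresponds to $b=0$. The bounds therefore constrain the coupling (\ref{b}), and not the presence of torsion. A theory which also creates photons at a compensating rate would violate (A3), and is not covered.

(5) The numerical bounds treat the metric and the CMBR as exactly homogeneous and isotropic. Inequality (\ref{stable}) shows that the Hubble law is stable under small pointwise departures from this. I have not derived a bound on $b$ from the anisotropies seen by a single observer. Nor have I determined whether tame tetrads with $0<|s|<1$ exist for $k=-1$. The bound (\ref{num2}) holds in either case.

\section*{References}
\begin{flushleft}
{[1]} Etherington, I. M. H. (1933) Phil. Mag. {\bf 15}, 761.\\
{[2]} Ellis, G. F. R. (1971) in {\it General Relativity and Cosmology}, ed. R. K. Sachs, Academic Press, p. 104.\\
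{[3]} Wanas, M. I. (1998) Astrophys. Space Sci. {\bf 258}, 237.\\
{[4]} Wanas, M. I. (2004) {\it New and Recent Trends in Modern Cosmology}, gr-qc/0404115.\\
{[5]} Wanas, M. I. (2005) {\it Quantum Roots in Geometry: I}, gr-qc/0506081.\\
{[6]} Wanas, M. I. and Morcos, A. B. (2013) J. Korean Astron. Soc. {\bf 46}, 97.\\
{[7]} Robertson, H. P. (1932) Ann. Math. {\bf 33}, 496.\\
{[8]} Hohmann, M. (2020) {\it Complete classification of cosmological teleparallel geometries}, arXiv:2008.12186.\\
{[9]} Santana, L. T., Calv\~ao, M. O., Reis, R. R. R. and Siffert, B. B. (2017) Phys. Rev. {\bf D95}, 061501.\\
{[10]} Bolejko, K., Cinus, M. and Roukema, B. F. (2020) {\it Cosmological signatures of torsion and how to distinguish torsion from the dark sector}, arXiv:2003.06528.\\
{[11]} Agashe, A. (2023) {\it Kinematics in Metric-Affine Geometry}, arXiv:2303.08960.\\
{[12]} D'Agostino, R. (2026) {\it Distance duality relation in symmetric teleparallel gravity}, arXiv:2606.31299.\\
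{[13]} De Felice, A., Heisenberg, L., Olmo, G. J. and Pastor-Marcos, C. (2026) {\it Light propagation and intensity transport in metric-affine geometry}, arXiv:2607.26141.\\
{[14]} Ellis, G. F. R., Poltis, R., Uzan, J.-P. and Weltman, A. (2013) Phys. Rev. {\bf D87}, 103530.\\
{[15]} Izaurieta, F., Lepe, S. and Quinzacara, C. (2026) {\it Torsion talks only to spin: the CMB temperature as a test of energy exchange in Einstein-Cartan cosmology}, arXiv:2611.08422.\\
{[16]} Misner, C. W., Thorne, K. S. and Wheeler, J. A. (1973) {\it Gravitation}, Freeman, Section 22.6.\\
{[17]} Kobayashi, S. and Nomizu, K. (1963) {\it Foundations of Differential Geometry}, Vol. I, Interscience.\\
{[18]} Ehlers, J., Geren, P. and Sachs, R. K. (1968) J. Math. Phys. {\bf 9}, 1344.\\
{[19]} {\it Observations of the Cosmic Microwave Background} (1994), astro-ph/9408036, Section 2.2.\\
{[20]} Wanas, M. I. (2008) {\it The Accelerating Expansion of the Universe and Torsion Energy}, arXiv:0802.4104.\\
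{[21]} Wojtkowski, M. P. (2000) J. Math. Pures Appl. {\bf 79}, 953.\\
{[22]} Milnor, J. (1968) J. Diff. Geom. {\bf 2}, 1.
\end{flushleft}

\end{document}
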